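# Self-similar blow-up for the fractional Keller–Segel equation: an approach by change of dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact backward self-similar solutions of the Keller–Segel equation in $\mathbb R^N$ with diffusion $(-\Delta)^s$, for every $N\ge3$ and every $s\in(\frac N{N+2},1)$. The profile is smooth, positive and radially decreasing, and it decays like $|x|^{-2s}$. It also describes the blow-up of solutions with smooth, compactly supported data. The construction is not perturbative. It relies on the fact, used by Ferone and Volzone in symmetrization theory, that the mean of $(-\Delta)^su$ over balls is the fractional Laplacian in $\mathbb R^{N+2}$ of the mean of $u$. An explicit example shows that our two main estimates fail at the borderline $N=2$, $s=\frac12$.

## 1. Introduction

This paper studies the singularities of nonnegative solutions to

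$$\partial_tu+(-\Delta)^su+\operatorname{div}(u\,Ku)=0\quad\text{in }\mathbb R^N,\qquad Ku:=\nabla(-\Delta)^{-1}u, \tag{1.1}$$

a model of chemotaxis in which cells move by Lévy flights [10]. We write $\alpha=2s$ throughout. The scaling of (1.1) suggests looking for solutions

$$u(x,t)=\ell^{-\alpha}Q(x/\ell),\qquad \ell=\big(\alpha(T-t)\big)^{1/\alpha}. \tag{1.2}$$

The profile $Q$ must then solve

$$(-\Delta)^sQ+\alpha Q+x\cdot\nabla Q+\operatorname{div}(Q\,KQ)=0. \tag{1.3}$$

The constant $Q\equiv\alpha$ is a formal solution. The question is whether there is a positive solution that decays at infinity.

In the local case $s=1$, $N\ge3$, the answer is classical. For radial $Q$, the mean function

$$U(r)=r^{-N}\int_0^rQ(\rho)\rho^{N-1}d\rho \tag{1.4}$$

solves an ordinary differential equation, which has the explicit solution $U=4/(N-2+r^2)$, see [5]. Further profiles were found by shooting and matching [13, 20, 18], and stability was studied in [12, 8].

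For $s<1$ much less is known. Finite-time blow-up has been proved in [16, 2, 4, 15], and global radial solutions below the singular steady state were constructed in [3]. These blow-up proofs argue by contradiction and do not describe the singularity. As far as we know, it has remained open whether (1.3) has a decaying positive solution for any $s<1$, $N\ge3$, and whether any solution of finite mass blows up in this way. The difficulty is that (1.3) remains nonlocal for radial functions, so that shooting and counting of zeros are not available.

We answer both questions affirmatively when

$$N\ge3,\qquad \frac N{N+2}<s<1. \tag{1.5}$$

A formal computation explains this range. Without diffusion, a generic radial solution collapses on the length scale $(T-t)^{1/2+1/N}$. At this scale diffusion is negligible precisely when $s<\frac N{N+2}$. For $N=1$ this is the threshold known from the fractal Burgers equation, where shocks are constructed as perturbations of inviscid ones [7, 19]. In the range (1.5) diffusion enters at leading order.

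Our starting point is the central step in the direct proof of the fractional Talenti inequality by Ferone and Volzone [11]: the mean function of $(-\Delta)^sQ$ equals $(-\Delta)^s_{\mathbb R^{N+2}}U$. This turns (1.3) into a scalar equation in $\mathbb R^{N+2}$ with a maximum principle. A comparison principle for the radial mass also underlies [3]. The proof then has three parts.

First, we take $z=\alpha U+rU'$ as the unknown. This gives a fixed point problem in the cone of nonnegative decreasing functions. Second, we prove an a priori bound. A very large solution would be close to the singular steady state, and an inequality for Gamma functions shows that $z$ could not then be positive. Third, we raise the dimension again, to $N+4$, where $-U'/r$ satisfies a maximum principle. This separates our solution from the constant one exactly when $s>\frac N{N+2}$.

Several general ideas are borrowed. Combining a fixed point theorem in a cone with bounds obtained by rescaling goes back to work on superlinear elliptic problems, see [1] and the method of Gidas and Spruck. Fixed points in classes of monotone functions were used to find blow-up profiles in [14]. For $s=1$, monotonicity in time of the radial mass, which is the meaning of $z\ge0$, was linked to type I blow-up in [17]. The passage from a profile to solutions of finite mass follows the usual finite-codimension scheme, as in [8].

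Section 2 collects the tools. Section 3 states the results and derives the one on finite mass. Section 4 presents the planar example. The main theorem is proved in Section 5, and Section 6 discusses what is left open.

## 2. Preliminaries and notation

We set $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$, $D=x\cdot\nabla$ and $n=N+2$. We denote by $A_m$ the operator $(-\Delta)^s$ on $\mathbb R^m$, and put $A=A_n$. A radial function is regarded as a function on any $\mathbb R^m$.

By homogeneity, $A_mD=(D+\alpha)A_m$. We also use two standard bounds: $|A_m\langle x\rangle^{-k}|\le C\langle x\rangle^{-k}$ for $0<k\le m+\alpha$, and $A_m\langle x\rangle^\theta\in L^\infty$ for $0<\theta<\alpha$.

### 2.1. Change of dimension

The next identity is Bochner's relation, see [9]. Formula (2.1) below is the differentiated form of the mean function identity of [11].

**Lemma 2.1.** *Let $\phi$ be smooth and radial, with $r|\phi|\le C\langle x\rangle^\theta$ for some $\theta\le1$, $\theta<\alpha$. Then $A_m(x_i\phi)=x_iA_{m+2}\phi$.*

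*Proof.* We have $\Delta_m(x_i\phi)=x_i\Delta_{m+2}\phi$ for radial functions. By uniqueness for the heat equation with polynomial growth, $e^{t\Delta_m}(x_i\phi)=x_ie^{t\Delta_{m+2}}\phi$. Now apply the formula
$$(-\Delta)^sg=\frac s{\Gamma(1-s)}\int_0^\infty(g-e^{t\Delta}g)\,t^{-1-s}dt,$$
which converges because $\theta<2s$. $\square$

Let $\alpha>1$, and let $U$ be smooth and radial, with $U$ and $DU$ bounded. Taking a divergence and a gradient, respectively, we obtain

$$A_N(N+D)U=(N+D)A_{N+2}U, \tag{2.1}$$

$$A_{n+2}\Big(-\frac{U'}{2r}\Big)=-\frac{(A_nU)'}{2r}. \tag{2.2}$$

If $Q=(N+D)U$, then $U$ is given by (1.4), and $KQ=-xU$ by Newton's theorem. Hence (1.3) follows by applying $N+D$ to the equation

$$AU+\alpha U+DU=UQ\quad\text{in }\mathbb R^{N+2},\qquad Q=NU+DU. \tag{2.3}$$

### 2.2. Interior regularity

Let $\mathscr C^\beta$, $\beta\in\mathbb R$, be the Hölder–Zygmund spaces. The operator $A$ is elliptic of order $\alpha$, with a kernel that is smooth off the diagonal. Therefore bounded functions satisfy the standard estimate
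$$\|w\|_{\mathscr C^{\beta+\alpha}(B_1)}\le C\big(\|Aw\|_{\mathscr C^\beta(B_2)}+\|w\|_{L^\infty(\mathbb R^n)}\big).$$

**Lemma 2.2.** *Let $\alpha>1$, let $b$ be Lipschitz, and let $w,g\in L^\infty(\mathbb R^n)$ satisfy $Aw+b\cdot\nabla w=g$ in distributions. Then $w\in\mathscr C^\alpha_{loc}\subset C^1$. If $b,g\in\mathscr C^\beta_{loc}$ with $\beta>0$, then $w\in\mathscr C^{\beta+\alpha}_{loc}$. The local bounds depend only on the corresponding bounds for $b$ and $g$, and on $\|w\|_\infty$.*

*Proof.* Write $Aw=g+w\operatorname{div}b-\operatorname{div}(bw)$. The estimate above gives $w\in\mathscr C^{\alpha-1}_{loc}$. Each repetition gains $\alpha-1$ derivatives, until $w\in C^1$. Then $Aw$ is locally bounded, so $w\in\mathscr C^\alpha_{loc}$. The same iteration on $Aw=g-b\cdot\nabla w$ gives the second claim. $\square$

### 2.3. Power functions and an inequality for Gamma functions

For $0\le\beta<n$ one has $A|x|^{-\beta}=\sigma(\beta)|x|^{-\beta-\alpha}$ away from the origin (see [9]), where

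$$\sigma(\beta)=2^\alpha\frac{\Gamma(\frac{\beta+\alpha}2)\,\Gamma(\frac{n-\beta}2)}{\Gamma(\frac\beta2)\,\Gamma(\frac{n-\beta-\alpha}2)}.$$

Put $\kappa=\sigma(\alpha)/(N-\alpha)$. Then $U=\kappa r^{-\alpha}$ solves $AU=UQ$, and $Q=\sigma(\alpha)r^{-\alpha}$ is the singular steady state of (1.1).

**Lemma 2.3.** *If $N\ge3$ and $\frac35<s<1$, then*
$$\sigma(\beta)<\kappa\,(2N-\alpha-\beta)\qquad\text{for }0\le\beta\le2\alpha. \tag{2.4}$$

*Proof.* Set
$$\xi=\frac\beta2,\qquad \zeta=\frac N2+1-s-\xi,\qquad Y=N-s-\xi=\zeta+\frac N2-1>0.$$
With $R(t)=\Gamma(t+s)/\Gamma(t)$ we have $\sigma(\beta)=2^\alpha R(\xi)R(\zeta)$. The digamma function $\psi$ is concave and $\psi(t+1)-\psi(t)=1/t$. Hence, for $t>0$,

$$\frac st\le\frac{R'(t)}{R(t)}=\psi(t+s)-\psi(t)\le\frac1t-\frac{1-s}{t+s}. \tag{2.5}$$

Suppose first that $\xi\le s$. By (2.5), $R$ increases and $R(t)/t$ decreases. With $\zeta_0=\frac N2+1-2s\ge\frac N2-s$, we get
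$$\frac{\sigma(\beta)}{\sigma(\alpha)}\le\frac\zeta{\zeta_0}=1+\frac{s-\xi}{\zeta_0}\le\frac{N-\beta}{N-\alpha}.$$
This implies (2.4).

Now let $s<\xi\le2s$. If $\zeta\le0$, then $-s<\zeta\le0$, so $\sigma(\beta)\le0$ and there is nothing to prove. For $\zeta>0$ we claim that

$$\frac s\zeta+\frac{1-s}{\xi+s}>\frac1Y. \tag{2.6}$$

If $(1-s)\zeta\le s(\frac N2-1)$, then already $s/\zeta\ge1/Y$. Otherwise $\zeta>\frac32(\frac N2-1)$, so that
$$\xi+s-\zeta=\tfrac N2+1-2\zeta<4-N\le1 .$$
It follows that $s\zeta+(1-s)(\xi+s)<\zeta+\frac25<Y$, and (2.6) is a consequence of the convexity of $1/t$.

By (2.5) and (2.6),
$$\frac d{d\xi}\log\frac{\sigma(2\xi)}Y<\frac1\xi .$$
Integrating from $s$ gives $\sigma(\beta)/Y<(\xi/s)\kappa\le2\kappa$. Since $2Y=2N-\alpha-\beta$, this is (2.4). $\square$

### 2.4. Fixed points in cones

We use the following form of Krasnoselskii's theorem [1, Section 12].

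**Theorem 2.4.** *Let $\mathcal C$ be a closed cone in a Banach space. Let $\mathcal T:\mathcal C\to\mathcal C$ be continuous and map bounded sets to precompact sets. Let $0<a_0<a_1$ and $e\in\mathcal C\setminus\{0\}$. Assume that $\|\mathcal Tz\|<\|z\|$ when $\|z\|=a_0$, and that $z\ne\mathcal Tz+\mu e$ when $\|z\|=a_1$ and $\mu\ge0$. Then $\mathcal T$ has a fixed point with $a_0<\|z\|<a_1$.*

## 3. Main results and remarks

**Theorem 3.1.** *Assume (1.5). Then (1.3) has a positive, radially strictly decreasing solution $Q\in C^\infty(\mathbb R^N)$ such that*
$$\lim_{|x|\to\infty}|x|^{\alpha}Q(x)=L\in[\sigma(\alpha),\infty).$$
*The function (1.2) is a classical solution of (1.1) for $t<T$, and*
$$\|u(t)\|_\infty=\frac{Q(0)}{\alpha(T-t)},\qquad \lim_{t\uparrow T}u(x,t)=L|x|^{-\alpha}\quad(x\neq0).$$
*Its mass in every ball centered at the origin increases strictly with time.*

This solution belongs to $L^p$ for all $p>N/\alpha$, but has infinite mass. The same singularity also arises from compactly supported data.

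We use mild solutions in $C([0,T);L^p)$ with $N/\alpha<p<N$. By [2, Theorem 2.1], they exist locally in time and are unique, and they preserve nonnegativity and mass.

**Theorem 3.2.** *Assume (1.5), and let $Q$ be as in Theorem 3.1. There are a nonnegative radial $u_0\in C_c^\infty(\mathbb R^N)$ and $T,\delta>0$ such that the solution of (1.1) with datum $u_0$ exists on $[0,T)$ and satisfies*
$$\big\|\ell^\alpha u(\ell\,\cdot\,,t)-Q\big\|_{L^\infty}\le C(T-t)^\delta,\qquad \ell=(\alpha(T-t))^{1/\alpha}.$$

*Proof.* Fix $p\in(N/\alpha,N)$. Let $X$ be the space of radial functions in $L^p\cap C_0(\mathbb R^N)$, and use the same norm for vector fields. Then $Q\in X$. Since $p<N$, the operator $K$ is bounded from $X$ to $C_0$.

Take $T=1/\alpha$, and write $\ell=e^{-\tau}$ and $u=\ell^{-\alpha}w(x/\ell,\tau)$. The mild form of (1.1) becomes
$$w(\tau)=S(\tau)w_0-\int_0^\tau S(\tau-\tau')\operatorname{div}(wKw)(\tau')\,d\tau',$$
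where
$$S(\tau)g(y)=e^{-\alpha\tau}\big(e^{-tA_N}g\big)(e^{-\tau}y),\qquad t=\frac{1-e^{-\alpha\tau}}\alpha .$$
With $\omega=\alpha-N/p>0$ and $0<\tau\le1$, we have
$$\|S(\tau)\|\le e^{-\omega\tau},\qquad \|S(\tau)\operatorname{div}F\|\le C\tau^{-1/\alpha}\|F\|.$$

The function $Q$ is a stationary solution. Since $\alpha>1$, the linearized Volterra equation is uniquely solvable in $C([0,1];X)$. By the implicit function theorem, the time-one map $\Psi$ is $C^1$ near $Q$, and $\|w(\tau)-Q\|\le C\|w_0-Q\|$ for $\tau\le1$.

We claim that $\Psi'(Q)-S(1)$ is compact. Let $\phi(\tau)$ solve the linearized equation with $\|\phi(0)\|\le1$. Then
$$(\Psi'(Q)-S(1))\phi(0)=-\int_0^1S(1-\tau)\operatorname{div}F(\tau)\,d\tau,\qquad F=Q\,K\phi+\phi\,KQ.$$
The fields $F$ are bounded. Their $L^p\cap L^\infty$ norms on $\{|y|>R\}$ tend to zero uniformly as $R\to\infty$, because $Q\in X$ and $KQ\in C_0$. Hence the integrals over $[0,1-h]$ are uniformly Lipschitz and uniformly small at infinity, so they form a precompact set. The remainder is $O(h^{1-1/\alpha})$. This proves the claim.

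Thus the essential spectral radius of $\Psi'(Q)$ is at most $e^{-\omega}$. Choose $\varrho\in(e^{-\omega},1)$ such that the circle of radius $\varrho$ misses the spectrum. The strong stable manifold theorem [6] gives a $C^1$ submanifold $\mathcal M\ni Q$ of finite codimension, on which $\|\Psi^k(w_0)-Q\|\le C\varrho^k$.

By density, $T_Q\mathcal M$ has a finite-dimensional complement $E$ consisting of radial $C_c^\infty$ functions. By the implicit function theorem, for each $w$ near $Q$ there is $e(w)\in E$ with $w+e(w)\in\mathcal M$, and $e(w)\to0$ as $w\to Q$.

Take $w=\chi(\cdot/R)Q$, where $\chi$ is a radial cutoff and $R$ is large, and set $u_0=w+e(w)$. The elements of $E$ are supported in a fixed ball, on which $Q$ has a positive lower bound. Therefore $u_0\ge0$ for large $R$. Finally $\|w(\tau)-Q\|\le C\varrho^\tau$, which is the stated estimate. $\square$

## 4. A counterexample in the plane

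The proof of Theorem 3.1 rests on two estimates for solutions with $z=\alpha U+DU$ nonnegative and decreasing. The first is an upper bound for $U(0)$. The second keeps nonconstant solutions away from the constant $\alpha/N$. Both fail for $N=2$, $s=\frac12$.

For $B>1$, set $\lambda=B-1$, $\rho=\sqrt{\lambda^2+r^2}$ and $Q=B/\rho$. Then
$$U=\frac B{\rho+\lambda},\qquad z=\frac{B\lambda}{\rho(\rho+\lambda)},\qquad UQ=\frac{B^2}{\rho(\rho+\lambda)}.$$
By harmonic extension, $A_2Q=B\lambda\rho^{-3}$. Taking means and using Lemma 2.1, we find
$$A_4U=\frac B{\rho(\rho+\lambda)}.$$
Since $1+\lambda=B$, equation (2.3) holds for every $B>1$.

As $B\downarrow1$, we have $U(0)\to\infty$. As $B\to\infty$, the function $U$ tends locally uniformly to $\frac12=\alpha/N$. This agrees with the proof below. Here $\sigma(1)=\sigma(2)=\kappa=1$, so (2.4) becomes an equality at $\beta=2\alpha$, and also $s=\frac N{N+2}$.

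## 5. Proof of Theorem 3.1

We assume (1.5). In particular $\frac65<\alpha<2$, $2\alpha<n$ and $3\alpha<2N$.

### 5.1. A perturbed problem

**• Step 1: The cone and the equation for $z$.**

Consider the Banach space of continuous radial functions on $\mathbb R^n$ for which $\|z\|=\sup|z|/(1+r)$ is finite. Let $\mathcal C$ be the cone of its nonnegative, radially nonincreasing elements. On $\mathcal C$ we have $\|z\|=z(0)$. On bounded subsets of $\mathcal C$, norm convergence is the same as locally uniform convergence.

For $z\in\mathcal C$ define
$$U(x)=\int_0^1z(\rho x)\rho^{\alpha-1}d\rho,\qquad Q=(N-\alpha)U+z.$$
Then $U,Q\in\mathcal C$, the function $r^\alpha U$ is nondecreasing, and

$$z=\alpha U+DU,\qquad 0\le z\le\alpha U\le z(0),\qquad (N-\alpha)U\le Q\le NU. \tag{5.1}$$

The field $b=(1-U)x$ is $C^1$, and its gradient is bounded in terms of $z(0)$. Put
$$\mathcal L_zw=Aw+2\alpha w+(1-U)Dw,\qquad f=\langle x\rangle^{-2}.$$
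For $\varepsilon\in[0,1]$ and $\mu\ge0$ we study

$$\mathcal L_zz=(NU+Q)z+\varepsilon f+2\alpha\mu,\qquad z\in\mathcal C. \tag{5.2}$$

The function $U$ is at least as regular as $z$. So, by Lemma 2.2, every solution of (5.2) is smooth, with local bounds depending only on bounds for $z(0)$ and $\mu$.

From $(2\alpha+D)A=A(\alpha+D)$ and $(\alpha+D)Q=(N+D)z$ we obtain
$$(2\alpha+D)(AU+z-UQ)=\mathcal L_zz-(NU+Q)z.$$
The operator $2\alpha+D$ is injective on smooth functions. Hence solutions of (5.2) satisfy

$$AU+z=UQ+\varepsilon f_1+\mu,\qquad f_1(x)=\int_0^1f(\rho x)\rho^{2\alpha-1}d\rho. \tag{5.3}$$

For $\varepsilon=\mu=0$ this is (2.3).

**• Step 2: The linear problem.**

*Maximum principle: if $w\in C^2$ is bounded and $\mathcal L_zw\ge0$, then $w\ge0$.*

Choose $\theta\in(0,1)$ with $\theta\|1-U\|_\infty\le\alpha$. For large $C$, the function $h=\langle x\rangle^\theta+C$ satisfies $\mathcal L_zh\ge0$. For any $t>0$, the function $w+th$ attains its minimum, and evaluating $\mathcal L_z$ there shows that the minimum is not negative. Now let $t\to0$.

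*Solvability: for $z,g\in\mathcal C$ there is a unique bounded distributional solution $w=\mathcal R_zg$ of $\mathcal L_zw=g$. It belongs to $\mathcal C$, and $w\le g(0)/(2\alpha)$.*

The difference of two solutions is $C^2$ by Lemma 2.2, so it vanishes by the maximum principle.

For existence, let $P_h=e^{-hA}$, and let $T_h$ be composition with the time-$h$ flow of $\dot x=-b(x)$. Both operators preserve $\mathcal C$. Indeed, the kernel of $P_h$ is radially decreasing, and the flow preserves the order of radii. Hence
$$w_h=\sum_{k\ge0}h(1+2\alpha h)^{-k-1}(P_hT_h)^kg$$
belongs to $\mathcal C$, is at most $g(0)/(2\alpha)$, and solves $(1+2\alpha h)w_h-P_hT_hw_h=hg$.

By Helly's theorem, a sequence $w_h$ with $h\to0$ converges pointwise to a radially nonincreasing function $w$. For $\phi\in C_c^\infty$,
$$\frac{\phi-T_h^*P_h\phi}h=\frac{\phi-T_h^*\phi}h+T_h^*\frac{\phi-P_h\phi}h\longrightarrow-\operatorname{div}(b\phi)+A\phi\quad\text{in }L^1.$$
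So $\mathcal L_zw=g$ in distributions. By Lemma 2.2, $w$ has a continuous representative, which lies in $\mathcal C$.

We now define
$$\mathcal T_\varepsilon z=\mathcal R_z\big[(NU+Q)z+\varepsilon f\big].$$
This map sends $\mathcal C$ into itself. By Lemma 2.2 it sends bounded sets to precompact sets. It is continuous, because one can pass to the limit in the distributional equation and use uniqueness. Moreover, $z=\mathcal T_\varepsilon z+\mu$ implies (5.2), and by (5.1),

$$\|\mathcal T_\varepsilon z\|\le\frac N{\alpha^2}\|z\|^2+\frac\varepsilon{2\alpha}. \tag{5.4}$$

Finally, $\mathcal L_zf\le Cf$. The maximum principle therefore shows that every solution of (5.2) with $\varepsilon>0$ satisfies

$$z\ge c\,\langle x\rangle^{-2} \tag{5.5}$$

for some $c>0$ depending on the solution.

**• Step 3: Solutions stay below the singular steady state near the origin.**

We prove that there are $r_0,\eta>0$, depending only on $N$ and $s$, such that every solution of (5.2) with $\varepsilon>0$ satisfies

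$$r_0^\alpha U(r_0)<\kappa-\eta. \tag{5.6}$$

By Lemma 2.3 and continuity, we can fix $\gamma\in(2\alpha,\min\{n,2N-\alpha\})$ and $\eta>0$ such that

$$\sigma(\beta)+2\eta\le(\kappa-\eta)(2N-\alpha-\beta)\qquad\text{for }0\le\beta\le\gamma. \tag{5.7}$$

Let $\Theta$ be a smooth nondecreasing function on $\mathbb R$. We require that $\Theta=-1$ on $(-\infty,-1]$, $\Theta<0$ on $(-\infty,0)$, $\Theta(0)=0$, and $\Theta=\gamma$ on $[1,\infty)$. For $\delta,r_0>0$ set
$$W(r)=\exp\Big(-\int_0^{\log(r/r_0)}\Theta(\delta t)\,dt\Big),\qquad\beta(r)=-\frac{DW}W=\Theta\big(\delta\log(r/r_0)\big).$$
The function $W$ is bounded. It is a multiple of $r$ near the origin and a multiple of $r^{-\gamma}$ near infinity.

As a function of $\log r$, $\log W$ is concave, with second derivative at least $-\delta\|\Theta'\|_\infty$. Fix $x$ with $r=|x|\ge r_0$, and let $\beta=\beta(r)\in[0,\gamma]$. Then
$$0\le W(x)\Big(\frac{|y|}r\Big)^{-\beta}-W(y)\le W(x)\Big(\frac{|y|}r\Big)^{-\beta}\min\Big\{1,C\delta\log^2\frac{|y|}r\Big\}.$$
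Inserting this in the singular integral for $AW(x)$, we get
$$\frac{r^\alpha AW(x)}{W(x)}\le\sigma(\beta)+C\int_{\mathbb R^n}\frac{(1+|y|^{-\gamma})\min\{1,C\delta\log^2|y|\}}{|e_1-y|^{n+\alpha}}\,dy.$$
The last integral tends to zero as $\delta\to0$, by dominated convergence. Fix $\delta$ so that

$$r^\alpha AW\le(\sigma(\beta(r))+\eta)\,W\qquad\text{for }r\ge r_0. \tag{5.8}$$

This choice does not depend on $r_0$. Next fix $r_0$ so small that $2\alpha(r_0e^{1/\delta})^\alpha\le\eta$. Since $\beta(r)=\gamma>2\alpha$ for $r\ge r_0e^{1/\delta}$, we have

$$r^\alpha(2\alpha-\beta(r))\le\eta\qquad\text{for }r\ge r_0. \tag{5.9}$$

Suppose that (5.6) fails. Then $r^\alpha U\ge\kappa-\eta$ for all $r\ge r_0$.

By (5.5) and $\gamma>2$, the quotient $z/W$ tends to infinity both at the origin and at infinity. It therefore has a positive minimum at some point $x\ne0$. At this point,
$$\frac{Az}z\le\frac{AW}W,\qquad Dz=-\beta(r)z.$$
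Since $z$ is nonincreasing, $\beta(r)\ge0$, and so $r\ge r_0$.

Equation (5.2) can be written as
$$Az+2\alpha z+Dz-U\big(Dz+(2N-\alpha)z\big)=z^2+\varepsilon f+2\alpha\mu>0.$$
Multiply it by $r^\alpha/z$ at $x$, and use (5.8) and (5.9). This gives
$$\sigma(\beta)+2\eta-(\kappa-\eta)(2N-\alpha-\beta)>0,$$
which contradicts (5.7). Thus (5.6) holds.

**• Step 4: A priori bound and existence.**

Let $\varphi=\langle x\rangle^{-n-\alpha}$, so that $|A\varphi|\le C\varphi$. For a solution of (5.2), put
$$M(R)=\int\varphi(x)U(Rx)\,dx .$$
By monotonicity, $U(R)\le CM(R)$. Testing (5.3) with $\varphi(\cdot/R)$ and using (5.1), we obtain
$$(N-\alpha)\int\varphi(x)U(Rx)^2dx+\mu\int\varphi\le(CR^{-\alpha}+\alpha)M(R).$$
The Cauchy–Schwarz inequality then gives

$$\mu\le C,\qquad r^\alpha U(r)\le C\quad\text{for }r\le1, \tag{5.10}$$

with $C=C(N,s)$.

We claim that there is $a_1=a_1(N,s)$ such that $z(0)<a_1$ for all solutions of (5.2) with $0<\varepsilon\le1$ and $\mu\ge0$.

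Otherwise there are solutions with $m_j=U_j(0)\to\infty$. Put $\ell_j=m_j^{-1/\alpha}$, $\tilde z_j=z_j(\ell_j\cdot)/m_j$ and $\tilde U_j=U_j(\ell_j\cdot)/m_j$. These functions are uniformly bounded. By (5.2) and (5.10), so is
$$A\tilde z_j+(m_j^{-1}-\tilde U_j)D\tilde z_j.$$
By Lemma 2.2, along a subsequence $\tilde z_j$ and $\tilde U_j$ converge locally uniformly. Passing to the limit in (5.3), we see that $\Phi=\lim\tilde U_j$ satisfies
$$A\Phi=N\Phi^2+\tfrac12D(\Phi^2),\qquad\Phi(0)=1.$$

The function $r^\alpha\Phi$ is nondecreasing, and it is bounded by (5.10). Call its limit $k>0$. The functions $R^\alpha\Phi(R\,\cdot)$ solve the same equation and increase to $kr^{-\alpha}$ as $R\to\infty$. Passing to the limit in distributions gives $k\sigma(\alpha)=(N-\alpha)k^2$, that is, $k=\kappa$.

Now fix $R$ with $R^\alpha\Phi(R)>\kappa-\eta$. For large $j$ we have $R\ell_j<r_0$, and so
$$r_0^\alpha U_j(r_0)\ge(R\ell_j)^\alpha U_j(R\ell_j)=R^\alpha\tilde U_j(R)>\kappa-\eta.$$
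This contradicts (5.6), and the claim is proved.

Let $a_0=\alpha^2/(2N)$, and enlarge $a_1$ if necessary so that $a_1>a_0$. By (5.4), for small $\varepsilon$ we have $\|\mathcal T_\varepsilon z\|<a_0$ when $\|z\|=a_0$. Theorem 2.4, with $e\equiv1$, now applies. For every small $\varepsilon>0$ it gives a solution $z_\varepsilon$ of (5.2) with $\mu=0$ and
$$a_0<z_\varepsilon(0)<a_1.$$

### 5.2. Removing the perturbation

Along a sequence $\varepsilon\to0$, the functions $z_\varepsilon$ converge in $C^\infty_{loc}$ to a solution $z\in\mathcal C$ of (5.2) with $\varepsilon=\mu=0$ and $z(0)\ge a_0$. The associated function $U$ solves (2.3).

**• Step 5: The limit is not constant.**

Let $G_\varepsilon=-U_\varepsilon'/(2r)\ge0$. This is a smooth bounded radial function, which we regard as defined on $\mathbb R^{N+4}$. Applying $-(2r)^{-1}\partial_r$ to (5.3) and using (2.2), we find

$$A_{N+4}G_\varepsilon+(1-U_\varepsilon)DG_\varepsilon=\big((2N+2)U_\varepsilon+DU_\varepsilon-\alpha-2\big)G_\varepsilon-\varepsilon\frac{f_1'}{2r}. \tag{5.11}$$

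The last term, taken with its sign, is strictly positive. At a zero of $G_\varepsilon$ the left-hand side would be nonpositive. Hence $G_\varepsilon>0$.

Suppose that $U$ is constant. Then $U\equiv\alpha/N$ by (2.3). Set
$$\lambda=(2N+2)\frac\alpha N-\alpha-2=\frac{(N+2)\alpha-2N}N,\qquad b_0=1-\frac\alpha N.$$
Both numbers are positive by (1.5). Let $C_1=\|A_{N+4}\langle x\rangle\|_\infty$ and $C_2=1+2C_1/b_0$. Fix $\delta>0$ such that
$$\delta C_1<\frac\lambda2(1-\delta C_2),$$
and put $W=1-\delta\langle x\rangle$.

For small $\varepsilon$, on the bounded set $\{W>0\}$ we have $1-U_\varepsilon\ge b_0/2$, and the coefficient of $G_\varepsilon$ on the right of (5.11) is at least $\lambda/2$.

The quotient $G_\varepsilon/W$ attains a positive minimum $\theta$ over $\{W>0\}$ at some point $x$. Then $G_\varepsilon\ge\theta W$ in all of $\mathbb R^{N+4}$, with equality at $x$. At this point (5.11) gives
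$$0<\frac\lambda2W\le A_{N+4}W+(1-U_\varepsilon)DW\le\delta\Big(C_1-\frac{b_0}2(\langle x\rangle-1)\Big).$$
It follows that $\langle x\rangle\le C_2$, and then that $\frac\lambda2(1-\delta C_2)\le\delta C_1$. This contradicts the choice of $\delta$. So $U$ is not constant.

The function $G=-U'/(2r)$ is therefore nonnegative, is not identically zero, and solves (5.11) with $\varepsilon=0$. At a zero of $G$ we would have $A_{N+4}G<0$, while all the other terms vanish. Thus $G>0$. The same argument applied to (5.2) gives $z>0$. Consequently $Q=(N-\alpha)U+z$ is positive and strictly decreasing.

**• Step 6: Decay at infinity and end of the proof.**

Let $U_\infty=\lim_{r\to\infty}U$. Then $z\to\alpha U_\infty$ and $Q\to NU_\infty$. Testing (2.3) with $R^{-n}\varphi(\cdot/R)$ and letting $R\to\infty$, we get $\alpha U_\infty=NU_\infty^2$.

Suppose that $U_\infty=\alpha/N$. Then $V=U-\alpha/N$ is positive and decreasing, and
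$$AV=\alpha V+NV^2-b_0DV+\tfrac12D(V^2).$$
Test this equation with $\varphi_R=\varphi(\cdot/R)$. Since $DV\le0$ and $\operatorname{div}(x\varphi_R)\le n\varphi_R$, we obtain
$$CR^{-\alpha}\int\varphi_RV\ge\alpha\int\varphi_RV+\Big(N-\frac n2\Big)\int\varphi_RV^2.$$
As $N\ge n/2$, this is impossible for large $R$. Hence $U_\infty=0$, and $M(R)\to0$ as $R\to\infty$.

The monotonicity of $U$ and of $r^\alpha U$ gives $U(Rx)\le\max\{1,|x|^{-\alpha}\}U(R)$. Since $2\alpha<n$, it follows that
$$\int\varphi(x)U(Rx)^2dx\le CM(R)^2.$$
Using $z=UQ-AU$, we then find
$$\alpha M+RM'=\int\varphi(x)z(Rx)\,dx\le C(M+R^{-\alpha})M,$$
that is,
$$R\,\frac d{dR}\log(R^\alpha M)\le C(M+R^{-\alpha}).$$
The right-hand side is eventually at most $\alpha/2$, so $M=O(R^{-\alpha/2})$. Inserting this bound and integrating once more, we see that $R^\alpha M$ is bounded. Thus $r^\alpha U$ increases to a finite limit $k>0$.

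Since $\int_0^\infty r^{\alpha-1}z\,dr=k$ and $z$ is monotone, $r^\alpha z\to0$. Therefore
$$r^\alpha Q\to L:=(N-\alpha)k.$$
Rescaling the inequality $AU\le UQ$ as in Step 4 gives $k\sigma(\alpha)\le(N-\alpha)k^2$, that is, $L\ge\sigma(\alpha)$.

Because $\alpha>1$, the integral defining $KQ$ converges absolutely, and $KQ=-xU$. By Section 2.1, $Q$ solves (1.3), so (1.2) solves (1.1). The formulas for $\|u(t)\|_\infty$ and for the limit as $t\uparrow T$ are immediate.

Finally, the mass of $u(t)$ in $B_R$ equals
$$|\mathbb S^{N-1}|\,R^{N-\alpha}\,(r^\alpha U)\big|_{r=R/\ell}.$$
It increases strictly with $t$, since $(r^\alpha U)'=r^{\alpha-1}z>0$. $\square$

## 6. Extensions and remarks

**Remark 6.1.** The hypotheses enter at different places. The a priori bound uses only $N\ge3$ and $s>\frac35$, through Lemma 2.3. The full condition $s>\frac N{N+2}$ is used only in Step 5. There it says that the constant profile is unstable under a perturbation that creates a nondegenerate maximum at the origin.

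**Remark 6.2.** We do not prove that profiles fail to exist for $s\le\frac N{N+2}$; the explanation of this threshold in the Introduction is formal. We also do not prove that $Q$ is unique or stable, and the proof of Theorem 3.2 does not determine the codimension of $\mathcal M$. In dimensions $N=1,2$ the argument does not apply, and Section 4 shows that its estimates can fail.

## References

1. H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976).
2. P. Biler, G. Karch, *Blowup of solutions to generalized Keller–Segel model*, J. Evol. Equ. 10 (2010); arXiv:0812.4982.
3. P. Biler, G. Karch, J. Zienkiewicz, *Large global-in-time solutions to a nonlocal model of chemotaxis*, Adv. Math. 330 (2018).
4. P. Biler, J. Zienkiewicz, *Blowing up radial solutions in the minimal Keller–Segel model of chemotaxis*, J. Evol. Equ. 19 (2019).
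5. M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, S. C. Venkataramani, *Diffusion, attraction and collapse*, Nonlinearity 12 (1999).
6. M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977, Section 5.
7. K. R. Chickering, R. C. Moreno-Vasquez, G. Pandya, *Asymptotically self-similar shock formation for 1D fractal Burgers' equation*, SIAM J. Math. Anal. 55 (2023).
8. C. Collot, K. Zhang, *On the stability of type I self-similar blowups for the Keller–Segel system in three dimensions and higher*, preprint (2024).
9. B. Dyda, A. Kuznetsov, M. Kwaśnicki, *Fractional Laplace operator and Meijer G-function*, Constr. Approx. 45 (2017).
10. C. Escudero, *The fractional Keller–Segel model*, Nonlinearity 19 (2006).
11. V. Ferone, B. Volzone, *Symmetrization for fractional elliptic problems: a direct approach*, Arch. Ration. Mech. Anal. 239 (2021); arXiv:2007.13195.
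12. I. Glogić, B. Schörkhuber, *Stable singularity formation for the Keller–Segel system in three dimensions*, Arch. Ration. Mech. Anal. 248 (2024).
13. M. A. Herrero, E. Medina, J. J. L. Velázquez, *Self-similar blow-up for a reaction-diffusion system*, J. Comput. Appl. Math. 97 (1998).
14. D. Huang, X. Qin, X. Wang, D. Wei, *Self-similar finite-time blowups with smooth profiles of the generalized Constantin–Lax–Majda model*, Arch. Ration. Mech. Anal. 248 (2024).
15. L. Lafleche, S. Salem, *Fractional Keller–Segel equation: global well-posedness and finite time blow-up*, Commun. Math. Sci. 17 (2019); arXiv:1809.06155.
16. D. Li, J. L. Rodrigo, X. Zhang, *Exploding solutions for a nonlocal quadratic evolution problem*, Rev. Mat. Iberoam. 26 (2010).
17. N. Mizoguchi, T. Senba, *A sufficient condition for type I blowup in a parabolic–elliptic system*, J. Differential Equations 250 (2011).
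18. V. T. Nguyen, Z.-A. Wang, K. Zhang, *Infinitely many self-similar blow-up profiles for the Keller–Segel system in dimensions 3 to 9*, preprint (2025).
19. S.-J. Oh, F. Pasqualotto, *Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation*, Arch. Ration. Mech. Anal. 248 (2024).
20. T. Senba, *Blowup behavior of radial solutions to Jäger–Luckhaus system in high dimensional domains*, Funkcial. Ekvac. 48 (2005).
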